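# A short proof of Kwon's pressure-free ε-regularity theorem for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved that a dissipative solution of the three-dimensional Navier–Stokes equations that is small in $L^r_tL^m_x$, with $r,m>2$ and $2/r+3/m<2$, is locally the sum of a spatially harmonic field and a Hölder continuous field. We give a short direct proof. It consists of one energy estimate for the localized vorticity in $\dot H^{-1}$ and a comparison of the velocity with its own mollification. It uses no pressure estimate, no compactness argument and no theory of the Stokes system. The same proof removes the restriction $m>2$ and gives every Hölder exponent below $1-2/r$.

## 1. Introduction

For $z=(t,x)\in\mathbb R\times\mathbb R^3$ let $Q_\rho(z)=(t-\rho^2,t)\times B_\rho(x)$, and let $Q_\rho=Q_\rho(0)$. We write $f_\ell$ for the spatial mollification of $f$ by a standard nonnegative radial kernel supported in $B_\ell$. We write $f_{\tau,\ell}$ for the further mollification of $f_\ell$ in time at scale $\tau$.

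**Definition** ([DR], [CLM], [K]). A pair $(u,P)$ is a *dissipative solution* in a cylinder $Q$ if $u\in L^\infty_tL^2_x(Q)\cap L^2_tH^1_x(Q)$, $P\in\mathcal D'(Q)$,
$$\partial_tu-\Delta u+\operatorname{div}(u\otimes u)+\nabla P=0,\qquad \operatorname{div}u=0\qquad\text{in }\mathcal D'(Q),$$
and, for every $0\le\xi\in C_c^\infty(Q)$,
$$\iint\xi|\nabla u|^2\le\iint\frac{|u|^2}{2}(\partial_t\xi+\Delta\xi+u\cdot\nabla\xi)+\lim_{\ell\to0}\lim_{\tau\to0}\iint P_{\tau,\ell}\,u_{\tau,\ell}\cdot\nabla\xi. \tag{1}$$

The limit exists and is independent of the mollifiers [CLM]. We use (1) for only one choice of them. In the arXiv text of [K, Definition 1.1] the last term is misprinted with the opposite sign. The sign in (1) is that of [CLM], of the proofs in [K], and of the usual local energy inequality.

**Theorem 1.** *Let $r\in(2,\infty]$ and $m\in(3/2,\infty]$ satisfy $2/r+3/m<2$, and let $0<\alpha<1-2/r$. There are $\varepsilon,C>0$, depending only on $r,m,\alpha$, with the following property. If $(u,P)$ is a dissipative solution in $Q_2$ and $\|u\|_{L^r_tL^m_x(Q_2)}\le\varepsilon$, then $u=v+h$, where for a.e. $t$ the field $h(t)$ is harmonic in $B_{1.7}$, and*
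$$\|\nabla^kh(t)\|_{L^\infty(B_{1.7})}\le C_k\|u(t)\|_{L^1(B_2)}\qquad(k\ge0), \tag{2}$$
$$\|v\|_{C^\alpha_{\rm par}(Q_{1.6})}\le C\|u\|_{L^r_tL^m_x(Q_2)}\le1. \tag{3}$$
*Here $C_k$ depends only on $k$. Moreover, for a.e. $t\in(-1,0)$,*
$$\|u(t)\|_{C^\alpha(B_{1/2})}\le 1+|B_2|+\|u(t)\|_{L^1(B_2)}. \tag{4}$$

This contains the main theorem of Kwon [K, Theorem 1.4]. That theorem assumes in addition that $m>2$. It asserts (2) on $Q_1$, a universal bound for $v$ in $C^\alpha_{\rm par}(Q_{1/2})$ for some $\alpha<1/2-1/r$, and the bound (4) on $Q_{1/2}$ with some universal additive constant.

### Previous results

The classical ε-regularity criteria [CKN], [L] require the pressure to be small. Wolf [W] removed this requirement for $r=m=3$, using a local pressure projection built from the stationary Stokes system. His method was extended to $r=\infty$, $m>3/2$ by Chae and Wolf [CW], and to $r=m>5/2$ by Wang, Wu and Zhou [WWZ]. Three works are closest to Theorem 1.

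* **Kwon [K]** gives the only proof of her full statement that I know. She derives a perturbed Navier–Stokes system for $v$, with a new pressure and a force, and transfers the local energy inequality to it by a lemma of [CLM]. She then proves an oscillation lemma for that system by compactness. This step needs pressure decompositions, an absorption argument over radii, and a regularity bootstrap for a limiting Stokes system.
* **Li, Wang and Zhou [LWZ]** prove boundedness near the origin for suitable weak solutions when $r\ge2$ and $2/r+3/m<2$. They use Wolf's projection, with a three-part pressure. Their Caccioppoli inequality has separate proofs for $r>3$ and $r\le3$. Their endpoint $r=2$ is not part of Kwon's theorem and is not treated here.
* **Albritton, Barker and Prange [ABP]** give a concise proof of boundedness by weak–strong uniqueness. It covers $r=m=4$ and solutions that are smooth before the final time. It relies on the theory of very weak Stokes solutions with rough boundary data and on a Serrin-type argument.

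### What is new

The main contribution is the proof. We iterate on $u$ itself, using the splitting $u=(u-u_\ell)+u_\ell$ for a small fixed $\ell$.

1. One energy estimate shows that $u-u_\ell$ is smaller than $u$ by a factor $\ell^\gamma$, in the norm of the hypothesis (Section 3).
2. The curl of $u_\ell$ solves a heat equation with a quadratically small source. So $u_\ell$ is Lipschitz in space, with a bound independent of $\ell$, once the norm of $u$ is at most $\ell^5$ (Section 4).

Together these give decay from one scale to the next. The pressure appears only in Lemma 2, where it cancels. The fields $v$ and $h$ appear only after the iteration is finished. The wider ranges of $m$ and $\alpha$ in Kwon's statement, and the linear bound (3), are by-products.

Several ingredients are borrowed. The localized Biot–Savart formula (6) is used in [O], [CLM], [VY] and [K], and our $v$ is Kwon's. Pressure-free energy estimates based on Newtonian potentials go back, to my knowledge, to Jin [J] for the Stokes system. Vasseur and Yang [VY] use such estimates for Navier–Stokes, under hypotheses on $\nabla u$. Lemma 2 is the energy-flux computation of [CET] and [DR]. High powers of a cutoff are a standard device, also used in [LWZ].

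## 2. Preliminaries

By Hölder's inequality we may lower $r$ and $m$. So, keeping $\alpha<1-2/r$, we assume
$$2<r<\infty,\qquad s:=\frac2r+\frac3m\in\Big(\frac32,2\Big).$$
In particular $3/2<m<6$. Fix $\beta\in(\alpha,1-2/r)$.

We write $X=L^r_tL^m_x$ and $\omega=\operatorname{curl}u$. The norm $\|\cdot\|_p$ is that of $L^p(\mathbb R^3)$ at a fixed time, and $\operatorname{avg}_Q$ is the mean over $Q$. Constants in $\lesssim$ depend only on $r,m,\alpha$.

Let $\Gamma=1/(4\pi|x|)$. Besides the inequalities of Hölder, Young, Sobolev, Poincaré and Grönwall, we use only the following textbook facts.

* **Potential estimates.** For $1<p<\infty$, $\|\nabla^2\Gamma*f\|_p\le C_p\|f\|_p$ (Calderón–Zygmund). If $p>3/2$ and $f$ is supported in $B_1$, then also $\|\nabla\Gamma*f\|_p\le C_p\|f\|_p$, because $\nabla\Gamma\in L^1+L^p$.
* **Interior estimates.** If $f$ solves the heat equation in $Q_{1/2}$, then $\|\nabla f\|_{L^\infty(Q_{1/3})}\lesssim\|f\|_{L^2(Q_{1/2})}$. For any smooth $f$, $\|f\|_{C^1(B_{1/4})}\lesssim\|\Delta f\|_{L^\infty(B_{1/3})}+\|f\|_{L^1(B_{1/3})}$.
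* **Campanato's criterion.** Suppose $\inf_{b\in\mathbb R^3}\operatorname{avg}_{Q_\rho(z)}|f-b|\le L\rho^\alpha$ for all $z\in Q_{1.6}$ and $\rho\le1/20$. Then $\|f\|_{C^\alpha_{\rm par}(Q_{1.6})}\lesssim L+\|f\|_{L^1(Q_{1.7})}$.

Taking the curl of the equation gives
$$(\partial_t-\Delta)\omega=-\operatorname{curl}\big((u\cdot\nabla)u\big). \tag{5}$$
If $U$ is divergence free and $\phi$ is a cutoff, then applying $-\Delta=\operatorname{curl}\operatorname{curl}-\nabla\operatorname{div}$ to $\phi U$ gives
$$\phi U=\operatorname{curl}\Gamma*(\phi\operatorname{curl}U)+g,\qquad g=\operatorname{curl}\Gamma*(\nabla\phi\times U)-\nabla\Gamma*(\nabla\phi\cdot U). \tag{6}$$

Inequality (1) is used only through the next lemma.

**Lemma 2.** *Let $u$ be a dissipative solution in $Q$, and put $R^\ell=(u\otimes u)_\ell-u_\ell\otimes u_\ell$. Then $R^\ell\to0$ in $L^{3/2}_{\rm loc}(Q)$, and*
$$\lim_{\ell\to0}\iint\xi\,R^\ell:\nabla u_\ell\le0\qquad\text{for all }0\le\xi\in C_c^\infty(Q).$$

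*Proof.* The first claim holds because $u\in L^3(Q)$. Multiply the space-time mollified equation by $\xi u_{\tau,\ell}$, integrate, and let $\tau\to0$. Substituting $(u\otimes u)_\ell=u_\ell\otimes u_\ell+R^\ell$, we get
$$\iint R^\ell:\nabla(\xi u_\ell)=\iint\xi|\nabla u_\ell|^2-\iint\frac{|u_\ell|^2}2(\partial_t\xi+\Delta\xi+u_\ell\cdot\nabla\xi)-\lim_{\tau\to0}\iint P_{\tau,\ell}\,u_{\tau,\ell}\cdot\nabla\xi.$$
By (1), the right side has a nonpositive limit as $\ell\to0$. On the left, the term containing $\nabla\xi$ tends to zero by the first claim. ∎

## 3. The energy estimate

Put $\bar m=\max(m,2)$ and $\gamma=\frac2r+\frac3{\bar m}-\frac32$. Since $s>3/2$, we have $0<\gamma\le2/r$.

**Proposition 3.** *Let $u$ be a dissipative solution in $Q_1$ with $\|u\|_{X(Q_1)}\le1$. Let $U=u-c(t)$, where $c\in L^\infty(-1,0;\mathbb R^3)$. Then*
$$\|U\|_{L^2(Q_{3/4})}+\|\nabla u\|_{L^2(Q_{3/4})}\lesssim\|U\|_{X(Q_1)}, \tag{7}$$
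$$\|U-U_\ell\|_{X(Q_{1/2})}\lesssim\ell^\gamma\|U\|_{X(Q_1)}\qquad(0<\ell<1/4). \tag{8}$$

*Proof.* Define $n\in(2,6)$, $q\in(3,6)$ and $\delta\in(0,1)$ by
$$\frac1n=\frac16+\frac2{3r},\qquad\frac1q=\frac56-\frac s3=\delta+\frac{1-\delta}6.$$
Then $\frac1m+\frac1q+\frac1n=1$. The hypothesis $s<2$ is exactly what makes $q<6$.

Take $\eta\in C_c^\infty((-1,1)\times B_{0.8})$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{3/4}$. Let $\phi=\eta^j$ for an integer $j\ge3/\delta$. All derivatives of $\phi$ of order at most three are then bounded by $C\phi^{1-\delta}$.

Let $B=B_{0.9}$, and set
$$\psi=\Gamma*(\phi\omega),\qquad V=\operatorname{curl}\psi,$$
so that $\phi U=V+g$ by (6). We use the following functions of time:
$$E=\|\nabla\psi\|_2,\qquad D=\|\nabla^2\psi\|_2=\|\phi\omega\|_2,\qquad W=\|\phi^{1-\delta}U\|_q,$$
$$M=\|u\|_{L^m(B_1)},\qquad N=\|U\|_{L^1(B_1)}.$$

**Step 1: bounds at a fixed time.** We have $\|\psi\|_6\lesssim E$ and $E^2=\int\phi\omega\cdot\psi\lesssim D\|\psi\|_6$, so $E\lesssim D$. Sobolev's inequality and interpolation then give
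$$\|\psi\|_{H^2(B)}+\|V\|_{L^q(B)}\lesssim D,\qquad\|\psi\|_{W^{1,n}(B)}\lesssim E^{2/r}D^{1-2/r}. \tag{9}$$
By the Calderón–Zygmund estimate,
$$\|\nabla g\|_2+\|\nabla g\|_q\lesssim W,\qquad\text{hence}\qquad\|\nabla(\phi U)\|_2\lesssim D+W. \tag{10}$$
Hölder's inequality gives $W\le N^\delta\|\phi U\|_6^{1-\delta}\lesssim N^\delta(D+W)^{1-\delta}$. By Young's inequality,
$$W\le\kappa D+C_\kappa N\qquad\text{for every }\kappa>0. \tag{11}$$

**Step 2: the energy identity.** In this step replace $u$ by $u_\ell$, with $\ell<0.1$, and form $U,\omega,\psi,V,g,E,D,W$ from the mollified field. Keep the original $M$ and $N$. They dominate the corresponding norms of the mollified fields on $B$, so Step 1 still applies. In $B$ we have
$$(\partial_t-\Delta)\omega=-\operatorname{curl}\big((u\cdot\nabla)U+\operatorname{div}R^\ell\big).$$
In particular $\omega$ is smooth in $x$ and Lipschitz in $t$.

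Multiply this equation by $\phi\psi$, and put $\zeta=\operatorname{curl}(\phi\psi)=\phi V+\nabla\phi\times\psi$. We have $\frac12(E^2)'=\int\psi\cdot\partial_t(\phi\omega)$ and $\int\phi\omega\cdot\Delta\psi=-D^2$. Integration by parts therefore gives
$$\tfrac12(E^2)'+D^2=I_1+I_2+I_3,$$
where
$$I_1=\int U\cdot\operatorname{curl}\big[(\partial_t\phi+\Delta\phi)\psi+2(\nabla\phi\cdot\nabla)\psi\big],\qquad I_2=\int U\cdot(u\cdot\nabla)\zeta,\qquad I_3=\int R^\ell:\nabla\zeta.$$

By (9) and the choice of $\phi$, $|I_1|\lesssim WD$.

To estimate $I_2$, note that
$$|\nabla\zeta-\phi\nabla V|\lesssim\phi^{1-\delta}(|\psi|+|\nabla\psi|). \tag{12}$$
So $I_2$ differs from $\int\phi U\cdot(u\cdot\nabla)V$ by at most $CMW\|\psi\|_{W^{1,n}(B)}$. Since $\phi U=V+g$,
$$\phi U\cdot(u\cdot\nabla)V=u\cdot\nabla\big(\tfrac12|V|^2+V\cdot g\big)-V\cdot(u\cdot\nabla)g.$$
Integrate this against a fixed $\chi\in C_c^\infty(B)$ with $\chi=1$ on $B_{0.8}$. Since $\operatorname{div}u=0$, and $g=-V$ wherever $\nabla\chi\ne0$, we obtain
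$$\int\phi U\cdot(u\cdot\nabla)V=\frac12\int|V|^2\,u\cdot\nabla\chi-\int\chi\,V\cdot(u\cdot\nabla)g.$$
Hölder's inequality with exponents $m,q,n$, together with (9) and (10), now gives
$$|I_2|\lesssim M(D+W)\|\psi\|_{W^{1,n}(B)}\lesssim ME^{2/r}(D+W)^{2-2/r}.$$
By Young's inequality, and (11) with $\kappa$ small,
$$(E^2)'+D^2\le C\big(N^2+M^rE^2\big)+2I_3. \tag{13}$$

**Step 3: removing the mollification.** Since $\phi\omega=\operatorname{curl}(\phi U)-\nabla\phi\times U$, the potential estimates give $\|\nabla\psi\|_p\lesssim\|U\|_{L^p(B)}$ for $p=2,3$. Thus $E$ is bounded uniformly in $t$ and $\ell$. Also
$$\nabla\zeta-\phi^2\nabla u_\ell=(\nabla\zeta-\phi\nabla V)+\phi\,(U\otimes\nabla\phi-\nabla g).$$
By (12) and the potential estimates, the $L^3$ norm of this at each time is at most $C\|U\|_{L^3(B)}$. So it is bounded in $L^3(Q_1)$, uniformly in $\ell$.

Let $0\le\sigma\in C_c^\infty(-1,0)$. Lemma 2 with $\xi=\sigma\phi^2$ now yields
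$$\lim_{\ell\to0}\int\sigma I_3\,dt=\lim_{\ell\to0}\iint\sigma\phi^2R^\ell:\nabla u_\ell\le0.$$
Since $\phi\omega_\ell\to\phi\omega$ in $L^2(Q_1)$, both $D$ and $E$ converge in $L^2(-1,0)$ to their unmollified versions. The term $M^rE^2$ converges in $L^1$ by dominated convergence. Hence the original solution satisfies
$$(E^2)'+D^2\le C\big(N^2+M^rE^2\big)\qquad\text{in }\mathcal D'(-1,0).$$
Now $E$ vanishes near $t=-1$, and $\int M^r\,dt\le1$. Grönwall's inequality gives
$$\|E\|_{L^\infty_t}+\|D\|_{L^2_t}\lesssim\|N\|_{L^2_t}\lesssim\|U\|_{X(Q_1)}. \tag{14}$$

**Step 4: conclusion.** By (10) and (11), $\|\phi U\|_{H^1}\lesssim D+N$. So (14) proves (7).

In $Q_{1/2}$ we have $U-U_\ell=(V-V_\ell)+(g-g_\ell)$. For the second term,
$$\|g-g_\ell\|_m\le\ell\|\nabla g\|_m\lesssim\ell\|U\|_{L^m(B_1)}.$$
For the first, interpolate the three bounds
$$\|V-V_\ell\|_2\lesssim E,\qquad\|V-V_\ell\|_2\lesssim\ell D,\qquad\|V-V_\ell\|_6\lesssim D$$
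with weights $1-\frac2r$, $\gamma$ and $\frac2r-\gamma$. This gives $\|V-V_\ell\|_{\bar m}\lesssim\ell^\gamma E^{1-2/r}D^{2/r}$. Taking $L^r$ norms in time and using (14) proves (8). ∎

## 4. Decay

We measure the size and the spatial oscillation of $u$ by
$$A(z,\rho)=\rho^{1-s}\|u\|_{X(Q_\rho(z))},\qquad\Phi(z,\rho)=\rho^{-s}\inf_{c\in L^\infty_t}\|u-c(t)\|_{X(Q_\rho(z))}.$$

**Lemma 4.** *There are $\theta,\varepsilon_1\in(0,1)$, depending only on $r,m,\alpha$, with the following property. If $u$ is a dissipative solution in $Q_\rho(z)$ and $A(z,\rho)\le\varepsilon_1$, then*
$$A(z,\theta\rho)\le\theta^\beta A(z,\rho),\qquad\Phi(z,\theta\rho)\le\theta^\beta\Phi(z,\rho).$$

*Proof.* Translations and the scaling $u\mapsto\rho u(\rho^2t,\rho x)$ preserve dissipative solutions, so we may take $Q_\rho(z)=Q_1$. Let $\varepsilon_1=\ell^5$, where $\ell<1/4$ is chosen below. Fix $c\in L^\infty_t$, and put $U=u-c$ and $Y=\|U\|_{X(Q_1)}$. All constants in this proof are independent of $\ell$, $\theta$ and $c$.

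Let $F=\mathbf 1_{Q_{3/4}}(u\cdot\nabla)u$. Applying (7) once to $u$ and once to $U$ gives $\|F\|_{L^1}\lesssim\ell^5Y$. Define
$$w(t)=-\int_{-1}^te^{(t-t')\Delta}\operatorname{curl}F_\ell(t')\,dt'.$$
Then $\|w(t)\|_{C^1(\mathbb R^3)}\lesssim\ell^{-5}\|F\|_{L^1}\lesssim Y$.

By (5), $\omega_\ell-w$ solves the heat equation in $Q_{1/2}$. By (7), its $L^2$ norm there is at most $CY$. Hence $|\nabla\omega_\ell|\lesssim Y$ in $Q_{1/3}$. Since $-\Delta U_\ell=\operatorname{curl}\omega_\ell$, the interior estimate for the Laplacian gives
$$\|U_\ell(t)\|_{C^1(B_{1/4})}\lesssim Y+\|U(t)\|_{L^1(B_1)}.$$
The right side has $L^r_t$ norm at most $CY$.

Put $b(t)=U_\ell(t,0)$, a bounded function of $t$. Combining the last estimate with (8), we get for $\theta\le1/4$
$$\theta\|U\|_{X(Q_\theta)}+\|U-b\|_{X(Q_\theta)}\le C\big(\theta^{1+3/m}+\ell^\gamma\big)Y.$$
Since $s+\beta<1+3/m$, we can choose first $\theta$ and then $\ell$ so that the right side is at most $\theta^{s+\beta}Y$. Taking $c=0$ gives the claim for $A$. Taking the infimum over $c$ gives the claim for $\Phi$. ∎

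## 5. Proof of Theorem 1

Let $\mu=\|u\|_{X(Q_2)}$. For $z\in Q_{1.9}$ we have $A(z,\frac1{10})+\Phi(z,\frac1{10})\lesssim\mu$. If $\varepsilon$ is small, Lemma 4 applies inductively at all the radii $\theta^i/10$. Comparing any other radius with the next larger one of these gives
$$A(z,\rho)+\Phi(z,\rho)\lesssim\mu\rho^\beta\qquad(\rho\le1/10).$$
Decreasing $\varepsilon$, we may assume that $A(z,\rho)\le1$ for all such $z$ and $\rho$. Now apply (7), rescaled to $Q_{2\rho}(z)$. For $z\in Q_{1.9}$ and $\rho\le1/20$ it gives
$$\big(\operatorname{avg}_{Q_\rho(z)}|u|^2\big)^{1/2}\lesssim\rho^{-1},\qquad\big(\operatorname{avg}_{Q_\rho(z)}|\nabla u|^2\big)^{1/2}\lesssim\mu\rho^{\beta-1}. \tag{15}$$

**The decomposition.** Fix $\varphi\in C_c^\infty(B_{1.9})$ with $\varphi=1$ on $B_{1.8}$, and set
$$v=\operatorname{curl}\Gamma*(\varphi\omega),\qquad h=u-v.$$
By (6), in $B_{1.8}$ we have
$$h=\operatorname{curl}\Gamma*(\nabla\varphi\times u)-\nabla\Gamma*(\nabla\varphi\cdot u).$$
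Both sources vanish in $B_{1.8}$. So $h(t)$ is harmonic there, and differentiating the kernels gives (2). In particular $\|v\|_{L^1(Q_{1.7})}\lesssim\mu$.

It remains to verify Campanato's criterion for $v$. Fix $z=(t_0,x_0)\in Q_{1.6}$ and $\rho\le1/20$. Put $I=(t_0-\rho^2,t_0)$, and let $a(t)=v_\rho(t,x_0)$ be the mollification of $v$ at scale $\rho$, evaluated at $x_0$.

**Oscillation in space.** By Poincaré's inequality, (15) and (2),
$$\operatorname{avg}_{Q_\rho(z)}|v-a(t)|\lesssim\rho\operatorname{avg}_{Q_\rho(z)}\big(|\nabla u|+|\nabla h|\big)\lesssim\mu\rho^\beta+\mu\rho^{1-2/r}\lesssim\mu\rho^\alpha. \tag{16}$$

**Oscillation in time.** We have
$$a(t)=\int K(y)\times\omega(t,y)\,dy,\qquad K(y)=\varphi(y)\,(\nabla\Gamma_\rho)(x_0-y),$$
where $\Gamma_\rho$ is the mollification of $\Gamma$. The kernel $K$ lies in $C_c^\infty(B_{1.9})$ and satisfies $|\nabla^iK(y)|\lesssim(\rho+|y-x_0|)^{-2-i}$ for $i\le2$. Testing (5) with $K$ shows that $a$ is absolutely continuous, with
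$$|a'(t)|\lesssim\int\big(|\Delta K|+|\nabla K||u|\big)|\nabla u|\,dy\lesssim\int_{B_{1.9}}\frac{G(t,y)\,dy}{(\rho+|y-x_0|)^3},$$
where $G=(\rho^{-1}+|u|)\,|\nabla u|$.

By (15), the mean of $G$ over $I\times B_\rho(y)$ is at most $C\mu\rho^{\beta-2}$ for every $y\in B_{1.9}$. Cover $B_{1.9}$ by such balls with bounded overlap. On each ball the weight $(\rho+|y-x_0|)^{-3}$ varies by at most a fixed factor. Therefore
$$\int_I|a'|\,dt\lesssim\mu\rho^\beta\int_{B_2}\frac{dy}{(\rho+|y-x_0|)^3}\lesssim\mu\rho^\beta\log\frac1\rho\lesssim\mu\rho^\alpha. \tag{17}$$

By (16) and (17), $\operatorname{avg}_{Q_\rho(z)}|v-a(t_0)|\lesssim\mu\rho^\alpha$. Campanato's criterion gives $\|v\|_{C^\alpha_{\rm par}(Q_{1.6})}\le C\mu$. Decreasing $\varepsilon$ so that $C\varepsilon\le1$ proves (3).

**The bound (4).** Up to a constant factor, (4) follows from (2) and (3). For the stated constants, let $H=\|h(t)\|_{L^1(B_{1.6})}$. By (3), $H\le|B_2|+\|u(t)\|_{L^1(B_2)}$. The mean value property on balls of radius up to $d=1.1$ gives
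$$|h(t)|\le\frac{3H}{4\pi d^3},\qquad|\nabla h(t)|\le\frac{3H}{\pi d^4}\qquad\text{in }B_{1/2}.$$
The two coefficients sum to less than $1$, and $B_{1/2}$ has diameter $1$. So $\|h(t)\|_{C^\alpha(B_{1/2})}\le H$, and adding the bound (3) for $v$ gives (4). ∎
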